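\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{Finite-time blowup for the strain self-amplification model
equation by a weighted identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of Miller's blowup theorem for the strain
self-amplification model of the Navier--Stokes equation. Both the lifespan
bound and the lower bound on enstrophy are read off from one identity, which
writes the derivative of a time-weighted quantity as a sum of squares. No
nonlinear differential inequality has to be derived or integrated. The
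argument takes place in $H^1$ and needs no higher smoothness of the solution.
It also gives the divergence of the scale-critical norms of the positive part
of the middle eigenvalue of the strain.
\end{abstract}

\section{Introduction}

A viscous incompressible fluid filling $\mathbb{R}^3$ is described by the
Navier--Stokes equation
\begin{equation}
    \partial_t u-\Delta u+(u\cdot\nabla)u+\nabla p=0,
    \qquad \nabla\cdot u=0.
\end{equation}
Its strain $S=\nabla_{sym}u$, the symmetric part of $\nabla u$, takes values
in a closed subspace $L^2_{st}$ of $L^2$. If $P_{st}$ is the orthogonal
projection onto this subspace and $\omega=\nabla\times u$, then
\begin{equation}
    \partial_t S-\Delta S+\frac23P_{st}\left(S^2\right)
    +P_{st}\left((u\cdot\nabla)S+\frac13S^2
    +\frac14\omega\otimes\omega\right)=0.
\end{equation}
Miller \cite{MillerModel} observed that the last term is orthogonal to $S$,
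so that it does not appear in the balance law for the enstrophy
$\|S\|_{L^2}^2$. Removing it gives his strain self-amplification model
equation,
\begin{equation} \label{Model}
    \partial_t S-\Delta S+\frac23P_{st}\left(S^2\right)=0.
\end{equation}

To a solution of \eqref{Model} we attach the functions of time
\begin{equation} \label{Quantities}
    E=\|S\|_{L^2}^2,\qquad D=\|\nabla S\|_{L^2}^2,\qquad
    N=-4\int\det(S),\qquad f=N-3D,
\end{equation}
and we put $E_0=E(0)$ and $f_0=f(0)$. The eigenvalues of $S(x,t)$ are written
$\lambda_1\leq\lambda_2\leq\lambda_3$, and $\lambda_2^+=\max\{\lambda_2,0\}$.
Our purpose is to give a simpler proof of the main result of
\cite{MillerModel}, which is Theorem 1.11 there.

\begin{theorem}[Miller] \label{MainIntro}
Let $S\in C\left([0,T_{max});H^1_{st}\right)$ be a maximal mild solution of
\eqref{Model} with $f_0>0$, and set $r_0=f_0/(2E_0)$. Then
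$T_{max}\leq 1/r_0$, and
\begin{equation}
    E(t)>\frac{E_0}{(1-r_0t)^2},\qquad 0<t<T_{max}.
\end{equation}
Moreover, whenever $\frac32<q\leq+\infty$ and $\frac2p+\frac3q=2$,
\begin{equation}
    \int_0^{T_{max}}\|\lambda_2^+(t)\|_{L^q}^p\diff t=+\infty.
\end{equation}
\end{theorem}

\begin{remark}
Let $\tau=1/r_0-t$. The proof rests on the identity
\begin{equation} \label{KeyIntro}
    \frac{\diff}{\diff t}\Big[\tau^3(\tau f-2E)\Big]
    =6\tau^2\|\partial_t(\tau S)\|_{L^2}^2+4\tau^3\|\nabla S\|_{L^2}^2.
\end{equation}
The bracket starts at zero, by the choice of $r_0$, and increases strictly
while $\tau>0$. It would be zero again at $\tau=0$, so the solution cannot
reach that time. Its positivity also makes $\tau^2E$ increase, and this is the
lower bound on enstrophy.
\end{remark}

\begin{remark}
The lifespan bound is displayed in \cite{MillerModel} with
$\|S^0\|_{L^2}^2$ in place of $\|\nabla S^0\|_{L^2}^2$ in the denominator.
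This is a misprint for $1/r_0$, the bound obtained in the proof there. Indeed,
the rescaling $S^0\mapsto\mu^2S^0(\mu\,\cdot)$ multiplies $D$ and $N$ by
$\mu^3$ and $E$ by $\mu$. It preserves the hypothesis, but makes the printed
denominator negative for small $\mu$.
\end{remark}

Section 2 compares the argument with earlier ones, and section 3 fixes
notation. Section 4 proves the three facts about \eqref{Model} that we use.
Section 5 contains the proofs of \eqref{KeyIntro} and Theorem \ref{MainIntro}.

\section{Relationship to previous literature}

Equation \eqref{Model} is the gradient flow of $-f/6$ on $L^2_{st}$, so
$f_0>0$ is a negative energy condition. Blowup under such conditions goes back
to Levine \cite{Levine} and Ball \cite{Ball}; see \cite[Section 6]{GR} for a
short account in the case of the semilinear heat equation. Miller's proof,
which is the simplest earlier proof of Theorem \ref{MainIntro} known to us,
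belongs to this family. It differentiates the quotient $f/E^{3/2}$, bounds the
product $fE'$ by $(E')^2$, which requires knowing the sign of $E'$, and
applies the Cauchy--Schwarz inequality to show that the quotient is monotone.
It then integrates the resulting inequality $E'>f_0(E/E_0)^{3/2}$. Here
\eqref{KeyIntro} takes the place of these steps. It is linear in $f$ and $E$,
it is checked by expanding a square, and it holds for every solution with no
sign condition.

The supporting theory is also lighter. In \cite{MillerModel} it consists of
well-posedness in $L^2$ with a quantitative existence time, smoothing to
$H^\infty$ by a bootstrap for which the reader is sent to \cite{FK}, and a
regularity criterion for general solutions. We need only the energy identity
for the linear heat equation and a contraction in $H^1$. This suffices because,
once $f>0$, a single estimate for $N$ controls both the gradient of $S$ and the
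growth of $E$.

Several ingredients are not new. The two formulas in Proposition
\ref{Identities} are used in \cite{MillerModel}. The control of the
determinant by $\lambda_2^+$ in Proposition \ref{Eigenvalue} is due to
Neustupa and Penel \cite{NP} and, independently, Miller \cite{MillerStrain}.
Propositions \ref{Heat} and \ref{Continuation} are standard. Multiplying a
solution by a power of the time remaining, and studying the energy of the
product, is an idea of Giga and Kohn \cite{GK}. Blowup criteria that combine
this energy with the $L^2$ norm were given by Merle and Zaag \cite{MZ}.
Identity \eqref{KeyIntro} is an elementary relative of those formulas, with no
rescaling of space and no Gaussian weight; we have not found it in the
literature. All of these ingredients are proved below, to the extent that we
use them. Examples of data with $f_0>0$ are given in
\cite[Section 5]{MillerModel}.

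\section{Definitions}

All spatial integrals are over $\mathbb{R}^3$. For matrix fields we write
$|M|^2=\sum_{i,j}M_{ij}^2$ and $\left<M,Q\right>=\int\sum_{i,j}M_{ij}Q_{ij}$,
and we put $\|M\|_{H^1}^2=\|M\|_{L^2}^2+\|\nabla M\|_{L^2}^2$. We use the
Sobolev inequality $\|M\|_{L^6}\leq C\|\nabla M\|_{L^2}$ and the resulting
embedding $H^1\subset L^3\cap L^4$.

\begin{definition}
The strain spaces are
\begin{equation}
    L^2_{st}=\left\{\nabla_{sym}u: u\in\dot H^1,\ \nabla\cdot u=0\right\},
    \qquad H^1_{st}=H^1\cap L^2_{st}.
\end{equation}
\end{definition}

The space $L^2_{st}$ is closed in $L^2$, since
$\|\nabla_{sym}u\|_{L^2}^2=\frac12\|\nabla u\|_{L^2}^2$ when $\nabla\cdot u=0$.
It is preserved by $e^{t\Delta}$ and by frequency cutoffs to balls centered at
the origin. Its elements are symmetric and trace free.

\begin{definition}
Let $B(M)=-\frac23P_{st}\left(M^2\right)$. A mild solution of \eqref{Model}
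with data $S^0$ is a function $S\in C\left([0,T_{max});H^1_{st}\right)$
satisfying
\begin{equation} \label{Duhamel}
    S(t)=e^{t\Delta}S^0+\int_0^te^{(t-s)\Delta}B(S(s))\diff s,
    \qquad 0\leq t<T_{max}.
\end{equation}
It is maximal if it has no extension to a mild solution on a longer interval.
\end{definition}

A solution as above that has no extension in $L^2_{st}$ is in particular
maximal in this sense. Conversely, the solutions in Theorem \ref{MainIntro}
will be seen to satisfy $E(t)\to+\infty$ as $t\to T_{max}$. It therefore does
not matter whether $T_{max}$ is defined in $H^1$ or in $L^2$.

\section{Basic properties of the model equation}

Writing $M^2-Q^2=M(M-Q)+(M-Q)Q$ and using $H^1\subset L^4$, we have
\begin{equation} \label{Lipschitz}
    \|B(M)-B(Q)\|_{L^2}
    \leq C\left(\|M\|_{H^1}+\|Q\|_{H^1}\right)\|M-Q\|_{H^1}.
\end{equation}
A mild solution thus solves a heat equation whose forcing is continuous in
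$L^2$. We recall the energy identity for this situation.

\begin{proposition} \label{Heat}
Let $0<b<+\infty$, $v^0\in H^1_{st}$ and $F\in L^2\left(0,b;L^2_{st}\right)$,
and set $v(t)=e^{t\Delta}v^0+\int_0^te^{(t-s)\Delta}F(s)\diff s$. Then
$v\in C\left([0,b];H^1_{st}\right)$, the terms of $\partial_tv=\Delta v+F$ all
lie in $L^2\left(0,b;L^2_{st}\right)$, and for $0\leq t\leq b$,
\begin{align}
    \|\nabla v(t)\|_{L^2}^2&=\|\nabla v^0\|_{L^2}^2
    -2\int_0^t\left<\Delta v,\partial_tv\right>\diff s, \label{HeatId}\\
    \|v(t)\|_{H^1}&\leq\|v^0\|_{H^1}
    +\sqrt{1+b}\,\|F\|_{L^2(0,b;L^2)}. \label{HeatBound}
\end{align}
\end{proposition}

\begin{proof}
If $v^0$ and $F$ have frequencies in a fixed ball, then $\Delta$ acts as a
bounded operator, $v$ solves a linear ODE, and \eqref{HeatId} is the product
rule. Squaring $\partial_tv-\Delta v=F$ gives
\begin{equation*}
    \|\nabla v(t)\|_{L^2}^2
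    +\int_0^t\left(\|\partial_tv\|_{L^2}^2+\|\Delta v\|_{L^2}^2\right)\diff s
    =\|\nabla v^0\|_{L^2}^2+\int_0^t\|F\|_{L^2}^2\diff s.
\end{equation*}
Together with $\|v(t)\|_{L^2}\leq\|v^0\|_{L^2}+\sqrt b\,\|F\|_{L^2(0,b;L^2)}$,
this yields \eqref{HeatBound}. In general, cut off to $|\xi|\leq n$. The same
two estimates, applied to differences, show that the approximations converge
in $C([0,b];H^1)$, and that their time derivatives and Laplacians converge in
$L^2(0,b;L^2)$. Every assertion passes to the limit.
\end{proof}

\begin{proposition} \label{Continuation}
A maximal mild solution with $T_{max}<+\infty$ is unbounded in $H^1$.
\end{proposition}

\begin{proof}
If $S$ is bounded in $H^1$, then $B(S)$ is bounded in $L^2$, and Proposition
\ref{Heat} extends $S$ continuously to $t=T_{max}$, with a value
$S^1\in H^1_{st}$. Let $R=\|S^1\|_{H^1}+1$, and consider
\begin{equation*}
    M\longmapsto e^{t\Delta}S^1+\int_0^te^{(t-s)\Delta}B(M(s))\diff s
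\end{equation*}
on the closed ball of radius $R$ in $C\left([0,\delta];H^1_{st}\right)$, where
$\delta\leq1$. By \eqref{Lipschitz} and \eqref{HeatBound}, its values have norm
at most $R-1+CR^2\sqrt\delta$, and its Lipschitz constant is at most
$CR\sqrt\delta$. For small $\delta$ it is a contraction of the ball. Its fixed
point continues $S$ past $T_{max}$, contrary to maximality.
\end{proof}

\begin{proposition} \label{Identities}
For any mild solution, $E$ and $f$ are absolutely continuous on compact
subintervals of $[0,T_{max})$, and for almost every $t$,
\begin{equation} \label{TwoIdentities}
    E'=2\left<\partial_tS,S\right>=f+D,
    \qquad f'=6\|\partial_tS\|_{L^2}^2.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{Heat}, $S$ is locally absolutely continuous with values in
$L^2_{st}$, and \eqref{Model} holds in $L^2$ for almost every $t$. Since
$\lambda_1+\lambda_2+\lambda_3=0$, we have $\tr(S^3)=3\det(S)$, and so
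$N=-\frac43\int\tr(S^3)$. Pairing \eqref{Model} with $2S$ gives
$E'=-2D+N=f+D$.

For symmetric matrix fields $M,Q\in H^1$,
\begin{equation*}
    \int\tr\left(M^3\right)-\int\tr\left(Q^3\right)
    =\left<M-Q,\,M^2+MQ+Q^2\right>.
\end{equation*}
Take $M=S(t+h)$ and $Q=S(t)$. As $S$ is continuous in $L^4$, the second factor
is locally bounded in $L^2$ and tends to $3S(t)^2$ there as $h\to0$. Hence $N$
is locally absolutely continuous, with $N'=-4\left<S^2,\partial_tS\right>$.
By \eqref{HeatId}, and because $\partial_tS\in L^2_{st}$,
\begin{equation*}
    f'=N'-3D'=6\left<\Delta S-\tfrac23P_{st}\left(S^2\right),\partial_tS\right>
    =6\|\partial_tS\|_{L^2}^2. \qedhere
\end{equation*}
\end{proof}

\begin{proposition} \label{Eigenvalue}
Let $\frac32<q\leq+\infty$ and $\frac2p+\frac3q=2$. At any time at which
$f>0$,
\begin{equation} \label{NBound}
    D\leq N\leq C_q\|\lambda_2^+\|_{L^q}^p\,E,
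\end{equation}
where $C_q$ depends only on $q$.
\end{proposition}

\begin{proof}
The assumption says that $N>3D\geq0$. Since $\lambda_1\leq0\leq\lambda_3$, we
have $-\det(S)=|\lambda_1\lambda_3|\lambda_2\leq\frac12|S|^2\lambda_2^+$. The
H\"older and Sobolev inequalities, followed by $D\leq N$, give
\begin{equation*}
    N\leq2\int\lambda_2^+|S|^2
    \leq2\|\lambda_2^+\|_{L^q}\|S\|_{L^2}^{\frac2p}\|S\|_{L^6}^{2-\frac2p}
    \leq C\|\lambda_2^+\|_{L^q}E^{\frac1p}N^{1-\frac1p}.
\end{equation*}
Divide by $N^{1-\frac1p}$ and raise to the power $p$.
\end{proof}

\section{Finite-time blowup}

We first establish the weighted identity, for an arbitrary choice of the
reference time.

\begin{proposition} \label{Key}
Let $S$ be a mild solution, let $T\in\mathbb{R}$, and put $\tau=T-t$ and
$\Phi=\tau^3(\tau f-2E)$. Then for almost every $0<t<T_{max}$,
\begin{equation} \label{KeyId}
    \Phi'=6\tau^2\|\tau\partial_tS-S\|_{L^2}^2+4\tau^3D.
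\end{equation}
\end{proposition}

\begin{proof}
Differentiate, substitute $f=E'-D$, and insert the formulas
\eqref{TwoIdentities} for $f'$ and $E'$:
\begin{align*}
    \Phi'&=\tau^4f'-4\tau^3f-2\tau^3E'+6\tau^2E\\
    &=\tau^2\left(\tau^2f'-6\tau E'+6E\right)+4\tau^3D\\
    &=6\tau^2\left(\tau^2\|\partial_tS\|_{L^2}^2
    -2\tau\left<\partial_tS,S\right>+\|S\|_{L^2}^2\right)+4\tau^3D. \qedhere
\end{align*}
\end{proof}

We can now prove Theorem \ref{MainIntro}. In terms of $T=1/r_0$, it reads as
follows.

\begin{theorem} \label{Main}
Let $S$ be a maximal mild solution with $f_0>0$, and let $T=2E_0/f_0$. Then
$T_{max}\leq T$, and $(T-t)^2E(t)>T^2E_0$ for $0<t<T_{max}$. Moreover,
$\int_0^{T_{max}}\|\lambda_2^+\|_{L^q}^p\diff t=+\infty$ whenever
$\frac32<q\leq+\infty$ and $\frac2p+\frac3q=2$.
\end{theorem}

\begin{proof}
Since $f_0>0$, the field $S^0\in H^1$ is not zero, so $E_0>0$ and $D(0)>0$.
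Our choice of $T$ makes $\Phi(0)=0$. By \eqref{KeyId} and the continuity of
$D$, every $t\in(0,T_{max})$ with $t\leq T$ satisfies
\begin{equation*}
    \Phi(t)\geq4\int_0^t(T-s)^3D(s)\diff s>0.
\end{equation*}
If $T<T_{max}$, this contradicts $\Phi(T)=0$. Hence $T_{max}\leq T$, and
\begin{equation} \label{Positive}
    \tau f>2E\qquad\text{on }(0,T_{max}).
\end{equation}
As $E'\geq f$, it follows that
\begin{equation*}
    \left(\tau^2E\right)'=\tau\left(\tau E'-2E\right)>0,
\end{equation*}
which gives the lower bound on $E$.

By \eqref{Positive} we have $f>0$ throughout, so $E$ is increasing and
\eqref{NBound} applies. Taking $(p,q)=(4,2)$ there and using
$\lambda_2^+\leq|S|$, we get $D\leq CE^3$. If $E$ were bounded, $S$ would be
bounded in $H^1$, which Proposition \ref{Continuation} excludes. Thus
$E(t)\to+\infty$ as $t\to T_{max}$. Finally, for any admissible $(p,q)$, the
bound $E'=N-2D\leq N$ and \eqref{NBound} give
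\begin{equation*}
    C_q\int_0^t\|\lambda_2^+(s)\|_{L^q}^p\diff s
    \geq\log\frac{E(t)}{E_0}\longrightarrow+\infty
    \qquad\text{as }t\to T_{max}. \qedhere
\end{equation*}
\end{proof}

\begin{remark}
The lifespan bound is in fact strict. Apply the theorem from any initial time
$t_0\in(0,T_{max})$. By \eqref{Positive},
$T_{max}\leq t_0+2E(t_0)/f(t_0)<T$.
\end{remark}

\end{document}
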